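# Realization theorems for common knowledge, dynamic logic and Sahlqvist logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the justification logic $\mathsf{LP}^{\mathsf C}_h$ realizes the modal logic of common knowledge $\mathsf{S4}^{\mathsf C}_h$, solving a problem posed by Bucheli, Kuznets and Studer in 2010. More generally, we prove normal realization for common knowledge over agents of all types in the modal cube, including $\mathsf{S5}$ and $\mathsf{KD45}$, and for propositional dynamic logic with tests and converse. We also extend Fitting's realization theorem from Geach logics to all Sahlqvist logics, using auxiliary axioms, and show that his construction alone cannot cover that class. The positive results rest on one lemma, which reduces realization to a question about closed relations on Stone spaces.

## 1. Introduction

Justification logics replace $\Box F$ by $[t]F$, read "$t$ is evidence for $F$". A realization theorem says that the boxes of every modal theorem can be replaced by terms so that the result is provable.

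### Previous results

Artemov [2] proved the first realization theorem, for $\mathsf{S4}$. Goetschi and Kuznets [11] treated all combinations of the axioms $\mathsf d,\mathsf t,\mathsf b,\mathsf 4,\mathsf 5$. Fitting [9, 10] developed a canonical-model method, applied it to all Geach logics, and raised the question of an extension to Sahlqvist logics (see also [4]). Shamkanov [15] treated the non-canonical logic $\mathsf{GL}$.

Less is known for fixed-point logics. Bucheli, Kuznets and Studer [6] introduced $\mathsf{LP}^{\mathsf C}_h$ as an explicit version of common knowledge and left its realization theorem open (see also [5]). Realization is known for the different notion of generic common knowledge [1, 3]. The closest result is Shamkanov's theorem [16] for $\mathsf K^+$, the logic of one arbitrary relation and its transitive closure. It uses cut-free cyclic proofs, and [16] records the common knowledge problem as still open.

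### New results

1. **Common knowledge** (Theorem 5, Corollary 6). Every theorem of $\mathsf{S4}^{\mathsf C}_h$ has a normal realization in $\mathsf{LP}^{\mathsf C}_h$, exactly as defined in [6]. The analogous statement holds for arbitrary groups of agents, each agent having its own subset of $\mathsf d,\mathsf t,\mathsf b,\mathsf 4,\mathsf 5$.
2. **Dynamic logic** (Theorem 7). Explicit versions of the usual axioms realize $\mathsf{PDL}$ with tests and converse.
3. **Sahlqvist logics** (Theorem 8). Every Sahlqvist logic has a justification counterpart whose canonical frame validates it. Each modal axiom contributes one normal realization and finitely many auxiliary schemes. For a large subclass containing the Geach axioms, no auxiliary schemes are needed.
4. **A limit to Skolemization** (Theorem 10). Fitting's construction Skolemizes the modal axioms. For the Sahlqvist logic $\mathsf K\oplus(\Box\Diamond\top\to\Box\Box\Diamond\top)$, this fails for every finite axiomatization.

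The proofs use no sequent calculus, no merging of realizations and no modal completeness theorem. For recursively axiomatized systems, realizations can be found by proof search, but we claim no bound on their size.

## 2. Setting

All languages are countable. Modal formulas are built from letters, Boolean connectives and boxes $\Box_i$, with $\Diamond_i=\neg\Box_i\neg$. Justification formulas have $[t]_iF$ in place of $\Box_iF$.

Terms may be many-sorted, in which case the index $i$ determines the sort of $t$. Each sort has infinitely many variables and constants, and binary operations $\cdot$ and $+$, either primitive or defined. A *ground* term has no variables. A *substitution* replaces letters by formulas and variables by terms. To contain a *scheme* means to contain all its instances.

A **theory** is a set $T$ of justification formulas with the following properties.

- It contains all tautologies and is closed under modus ponens.
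- It contains the *application* and *sum* schemes
$$[s]_i(F\to H)\to([t]_iF\to[s\cdot t]_iH),\qquad [s]_iF\vee[t]_iF\to[s+t]_iF.$$
- It has *internalization*: for every $F\in T$ and every $i$, some $[t]_iF$ belongs to $T$.

A **justification logic** is a theory that is closed under substitution and in which the internalizing term can always be chosen ground.

For a set $\Sigma$ of schemes, let $\mathsf J[\Sigma]$ be the closure under modus ponens of all formulas $[c_n]_{i_n}\cdots[c_1]_{i_1}F$. Here $n\ge0$, the $c_k$ are constants, and $F$ is a tautology or an instance of application, sum or $\Sigma$. This is a justification logic; internalization follows by induction on derivations.

The projection $F^\circ$ replaces each $[t]_i$ by $\Box_i$. A *realization* of $A$ is a formula $F$ with $F^\circ=A$. It is *normal* if the negative occurrences of boxes receive pairwise distinct variables. We say that $J$ **realizes** a modal logic $L$ if every theorem of $L$ has a normal realization in $J$. If also $J^\circ\subseteq L$, then $J$ is a **counterpart** of $L$.

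In Section 5 only, indices are programs and may contain formulas as tests. Substitution and projection act on tests too. A test in the index of a box counts as an immediate subformula, with polarity opposite to that of the box.

## 3. The reduction

Fix a modal formula $A$. For each occurrence $B$ of a subformula of $A$, define a justification formula $\widehat B$. The operation fixes letters and commutes with Boolean connectives. For boxes, put

$$\widehat{\Box_iB}=\begin{cases}[x_{\Box_iB}]_{\hat\imath}\,\widehat B&\text{if the occurrence is negative},\\ q_{\Box_iB}&\text{if it is positive}.\end{cases}$$

Each occurrence has its own variable $x_{\Box_iB}$ or fresh letter $q_{\Box_iB}$. The index $\hat\imath$ is $i$ with each test $D$ replaced by $\widehat D$, so $\hat\imath=i$ when there are no tests.

The next lemma combines the naming of subformulas by polarity [13] with provisional variables in the spirit of [2].

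**Lemma 1.** Suppose $A$ has no normal realization in a justification logic $J$. Then there is a theory $T\supseteq J$ such that $\widehat A\notin T$ and $T$ contains
$$[t]_{\hat\imath}\,\widehat B\to q_{\Box_iB}\tag{1}$$
for every positive occurrence $\Box_iB$ and every term $t$ of the appropriate sort.

*Proof.* In each sort, choose variables $z_0,z_1,\dots$ different from all the $x_{\Box_iB}$. Let $\Delta_0$ consist of $J$ and all formulas (1). Put
$$\Delta_{k+1}=\{[z_k]_jF: F\in\Delta_k,\ j\text{ an index}\}.$$
Let $T$ be the closure of $\bigcup_k\Delta_k$ under modus ponens. Each generator of $T$ is internalized by some $z_k$, and application handles modus ponens. So $T$ is a theory.

Suppose $\widehat A\in T$. Then $\widehat A$ follows by modus ponens from finite sets $\Delta'_k\subseteq\Delta_k$, $k\le n$. Enlarge them so that $[z_k]_jF\in\Delta'_{k+1}$ implies $F\in\Delta'_k$. We construct substitutions $\rho_k$ that fix all $x_{\Box_iB}$ and all $z_l$ with $l\ge k$, and satisfy
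$$\rho_k(\Delta'_0\cup\dots\cup\Delta'_k)\subseteq J.\tag{2}$$

For a positive occurrence $\Box_iB$, let $s$ be the sum of the terms $t$ for which (1) lies in $\Delta_0'$. If there are none, let $s$ be any term. By recursion on subformulas, set
$$\rho_0(q_{\Box_iB})=[s]_{\rho_0\hat\imath}\,\rho_0\widehat B.$$
Let $\rho_0$ fix all other letters and all variables. It maps $J$ into $J$, and it maps each formula (1) in $\Delta'_0$ to a consequence of the sum scheme. Thus (2) holds for $k=0$. Moreover, $\rho_0\widehat A$ is a normal realization of $A$.

Given $\rho_k$, consider the formulas $[z_k]_jF\in\Delta'_{k+1}$. For each of them, $\rho_kF\in J$. By internalization and sum, there is one ground term $e_k$ in each relevant sort such that $[e_k]_{\rho_kj}\,\rho_kF\in J$ for all of them.

Let $\tau$ replace $z_k$ by $e_k$ in each such sort, and put $\rho_{k+1}=\tau\rho_k$. Since $e_k$ is ground,
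$$\rho_{k+1}([z_k]_jF)=\tau\big([e_k]_{\rho_kj}\,\rho_kF\big)\in J.$$
This holds even when $z_k$ occurs in $\rho_kF$. The earlier formulas stay in $J$ by closure under substitution, so (2) holds for $k+1$.

It follows that $\rho_n\widehat A\in J$. This formula arises from $\rho_0\widehat A$ by replacing only variables $z_k$, so it is a normal realization of $A$. This is a contradiction. ∎

For a theory $T$, let $X$ be the set of maximal propositionally consistent sets containing $T$. It is a Stone space. Its clopen sets are the sets $|F|=\{u\in X:F\in u\}$, and $|F|=X$ if and only if $F\in T$.

As in [9], the *canonical frame* of $T$ has the relations
$$uR_iv\iff u^i\subseteq v,\qquad\text{where } u^i=\{F:[t]_iF\in u\text{ for some }t\}.$$
We write $R[Z]$ for the image of $Z$ under $R$, and $R(u)=R[\{u\}]$.

**Lemma 2.** Let $Z\subseteq X$ be closed. Then $R_i[Z]$ and $R_i^{-1}[Z]$ are closed, and
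$$R_i[Z]\subseteq|F|\iff Z\subseteq|[t]_iF|\text{ for some term }t.$$

*Proof.* The complement of $R_i$ is the union of the open rectangles $|[t]_iH|\times|\neg H|$. So $R_i$ is closed, and the first assertion follows by compactness.

The implication from right to left is immediate. For the converse, let $u\in Z$. By internalization and application, $u^i$ contains $T$ and is closed under modus ponens. Every maximal consistent extension of $u^i$ contains $F$, so $F\in u^i$. Thus the sets $|[t]_iF|$ cover $Z$. Take a finite subcover and sum its terms. ∎

**Lemma 3.** Let $T$ be as in Lemma 1. Let $M$ be a Kripke model on $X$ with valuation $p\mapsto|p|$. For each occurrence $\Box_iB$ in $A$, let $S_{\hat\imath}$ be the relation of $M$ for $i$, computed with any test $D$ read as $|\widehat D|$. Assume:

- **(P)** for positive $\Box_iB$, if $S_{\hat\imath}(u)\subseteq|\widehat B|$, then $R_{\hat\imath}(u)\subseteq|\widehat B|$;
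- **(N)** for negative $\Box_iB$, we have $S_{\hat\imath}\big[\,|\widehat{\Box_iB}|\,\big]\subseteq|\widehat B|$.

Then $A$ is false at some point of $M$.

*Proof.* Write $\|B\|$ for the truth set of $B$ in $M$. We show by induction that $\|B\|\subseteq|\widehat B|$ for positive occurrences, and $|\widehat B|\subseteq\|B\|$ for negative ones. Letters and Boolean connectives are immediate.

Programs are monotone in their tests. So, by the induction hypothesis for tests, the relation of $M$ for $i$ contains $S_{\hat\imath}$ at a positive box and is contained in $S_{\hat\imath}$ at a negative box. Without tests the two relations coincide.

The negative box case now follows from (N) and the induction hypothesis. If $\Box_iB$ is positive and true at $u$, then $S_{\hat\imath}(u)\subseteq\|B\|\subseteq|\widehat B|$. By (P) and Lemma 2, some $[t]_{\hat\imath}\widehat B$ belongs to $u$. Hence $q_{\Box_iB}\in u$ by (1).

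Therefore $\|A\|\subseteq|\widehat A|\ne X$. ∎

The relations of $M$ need not be the canonical ones. For fixed-point logics, we will enlarge the canonical relations until reachable sets become definable by formulas.

## 4. Common knowledge

Each agent $a\in\{1,\dots,h\}$ is assigned a set $\Lambda_a$ of the following schemes, together with the corresponding frame conditions.

| Name | Scheme | Condition |
|---|---|---|
| $\mathsf d$ | $\neg[t]_a\bot$ | serial |
| $\mathsf t$ | $[t]_aF\to F$ | reflexive |
| $\mathsf b$ | $\neg F\to[\bar?t]_a\neg[t]_aF$ | symmetric |
| $\mathsf 4$ | $[t]_aF\to[!t]_a[t]_aF$ | transitive |
| $\mathsf 5$ | $\neg[t]_aF\to[?t]_a\neg[t]_aF$ | Euclidean |

A *constraint for $a$* is a pair $(U,V)$ of clopen sets with $R_a[U]\subseteq V$. A relation $S$ *respects* it if $S[U]\subseteq V$.

A *clopen relation* is a finite union of products of clopen subsets of $X$. The image of any set under a clopen relation is clopen.

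**Lemma 4.** Suppose the theory $T$ contains $\Lambda_a$. For any finitely many constraints for $a$, there is a clopen relation $S\supseteq R_a$ that respects them and satisfies the frame conditions of $\Lambda_a$.

*Proof.* Drop the subscript $a$. We first record properties of $R$.

- With $\mathsf d$, it is serial, by Lemma 2 applied to $F=\bot$.
- With $\mathsf t$, it is reflexive.
- With $\mathsf b$, it is symmetric. Indeed, if $uRv$ and $F\notin u$, then $\neg[t]F\in v$ for every $t$.
- With $\mathsf 5$, if $uRv$ and $[t]F\in v$, then $[t]F\in u$. Hence $R$ is Euclidean.

Seriality passes to larger relations. The other four conditions are preserved by intersections and hold for $X\times X$. So it suffices to treat one constraint $(U,V)$.

Write $V=|F|$. By Lemma 2, we may enlarge $U$ to a set of the form $|[t]F|$. Then $\mathsf t$ gives $U\subseteq V$, scheme $\mathsf 4$ gives $R[U]\subseteq U$, and scheme $\mathsf 5$ gives $R[X\setminus U]\subseteq X\setminus U$.

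*Case 1: $\mathsf 5\notin\Lambda$.* Let $V'=U\cap V$ if $\mathsf 4\in\Lambda$, and $V'=V$ otherwise. Define
$$uQv\iff(u\in U\Rightarrow v\in V').$$
This clopen relation contains $R$ and respects $(U,V)$. It is reflexive if $\mathsf t\in\Lambda$, and transitive if $\mathsf 4\in\Lambda$. Take $S=Q\cap Q^{-1}$ if $\mathsf b\in\Lambda$, and $S=Q$ otherwise.

*Case 2: $\Lambda$ contains $\mathsf 5$ and at least one of $\mathsf t,\mathsf b,\mathsf 4$.* Then $R[U]\subseteq U$, either by $\mathsf 4$ or by symmetry of $R$. (A reflexive Euclidean relation is symmetric.) Define
$$uQv\iff(u\in U\Leftrightarrow v\in U)\text{ and }(v\in U\Rightarrow v\in V).$$
This clopen relation contains $R$, respects $(U,V)$, and is transitive and Euclidean. It is reflexive if $\mathsf t\in\Lambda$. Obtain $S$ from $Q$ as in Case 1, noting that a symmetric transitive relation is Euclidean.

*Case 3: $\Lambda$ is $\{\mathsf 5\}$ or $\{\mathsf d,\mathsf 5\}$.* The closed sets $R^{-1}[U]$ and $R^{-1}[X\setminus U]$ are disjoint. Otherwise the Euclidean property would give an edge from $X\setminus U$ into $U$. Choose a clopen $Y$ containing the first set and disjoint from the second. Let $uSv$ mean that

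- the three statements $u\in Y$, $v\in U$, $v\in Y$ are equivalent, and
- if $u\in U$ or $v\in U$, then $v\in V$.

Since $uRv$ implies $vRv$, we have $R\subseteq S$. Clearly $S$ is clopen and respects $(U,V)$. If $uSv$ and $uSw$, then $v\in Y$, $v\in U$, $w\in Y$ and $w\in U$ are equivalent, and each implies $w\in V$. Hence $vSw$. ∎

For each group $G$ in a given family of nonempty sets of agents, add indices $\mathsf E=\mathsf E_G$ and $\mathsf C=\mathsf C_G$. In a *standard model*, each $S_a$ satisfies the conditions of $\Lambda_a$, the relation $S_{\mathsf E}$ is $\bigcup_{a\in G}S_a$, and $S_{\mathsf C}$ is the transitive closure of $S_{\mathsf E}$. Let $\mathsf{CK}_\Lambda$ be the set of formulas valid in all standard models.

Let $\Sigma_{\mathsf{CK}}$ consist of all the $\Lambda_a$ and the following schemes for each group:

- **(E1)** $\bigwedge_{a\in G}[t_a]_aF\to[\langle t_a\rangle_{a\in G}]_{\mathsf E}F$;
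- **(E2)** $[t]_{\mathsf E}F\to[\pi_at]_aF$, for $a\in G$;
- **(C1)** $[t]_{\mathsf C}F\to[\mathsf{head}(t)]_{\mathsf E}F\wedge[\mathsf{tail}(t)]_{\mathsf E}[t]_{\mathsf C}F$;
- **(C2)** $[s]_{\mathsf E}F\wedge[t]_{\mathsf C}(F\to[s]_{\mathsf E}F)\to[\mathsf{ind}(t,s)]_{\mathsf C}F$.

**Theorem 5.** Every justification logic containing $\Sigma_{\mathsf{CK}}$ realizes $\mathsf{CK}_\Lambda$. In particular, $\mathsf J[\Sigma_{\mathsf{CK}}]$ is a counterpart of $\mathsf{CK}_\Lambda$.

*Proof.* The projections of the schemes are valid, so only the first assertion needs proof. Suppose $A$ has no normal realization in the given logic, and take $T$ from Lemma 1. We construct a standard model refuting $A$.

For each negative occurrence $\Box_iB$, put $U=|\widehat{\Box_iB}|$ and $V=|\widehat B|$. Impose the following pairs:

- if $i=a$, the pair $(U,V)$ for $a$;
- if $i=\mathsf E_G$, the pair $(U,V)$ for every $a\in G$;
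- if $i=\mathsf C_G$, the pair $(U,U\cap V)$ for every $a\in G$.

These are constraints, by the definition of $R_a$ and by (E2) and (C1). Lemma 4 gives clopen relations $S_a\supseteq R_a$ that respect them and determine a standard model on $X$. Condition (N) holds. In the third case, this is because every nonempty $S_{\mathsf E}$-path starting in $U$ ends in $U\cap V$.

For (P), we show $R_i\subseteq S_i$ for every index $i$. This is already known for agents. Fix a group $G$ and a point $u$.

The set $S_{\mathsf E}(u)$ is clopen, say $|F|$, and contains $R_a(u)$ for all $a\in G$. By Lemma 2 and (E1), some $[s]_{\mathsf E}F$ belongs to $u$. Thus $R_{\mathsf E}(u)\subseteq S_{\mathsf E}(u)$.

The set $Y=S_{\mathsf C}(u)$ equals $S_{\mathsf E}[\{u\}\cup Y]$, so it too is clopen, say $Y=|H|$. The set $Z=\{u\}\cup Y$ is closed, and $R_a[Z]\subseteq|H|$ for all $a\in G$. Lemma 2 and (E1) give a single term $s$ with $Z\subseteq|[s]_{\mathsf E}H|$. Consequently
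$$[s]_{\mathsf E}H\in u\qquad\text{and}\qquad(H\to[s]_{\mathsf E}H)\in T.$$
Internalize the second formula and apply (C2). This gives $[\mathsf{ind}(t,s)]_{\mathsf C}H\in u$ for some $t$, so $R_{\mathsf C}(u)\subseteq S_{\mathsf C}(u)$.

By Lemma 3, $A\notin\mathsf{CK}_\Lambda$. ∎

Using a definable reachable set as an induction invariant goes back to completeness proofs for dynamic logic, such as [12].

**Corollary 6.** A formula is a theorem of $\mathsf{S4}^{\mathsf C}_h$ if and only if it has a normal realization provable in $\mathsf{LP}^{\mathsf C}_h$. The same holds for $\mathsf{LP}^{\mathsf C}_h(\mathcal{CS})$ whenever the constant specification $\mathcal{CS}$ is closed under substitution and gives every axiom a constant of sort $\mathsf C$.

*Proof.* The "if" direction is proved in [6]. For the other direction, we may discard the members of $\mathcal{CS}$ whose constants are not of sort $\mathsf C$.

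The axioms of $\mathsf{LP}^{\mathsf C}_h$ are the tautologies, application and sum for agents and for $\mathsf C$, the schemes $\mathsf t$ and $\mathsf 4$, (E1), (E2), the two halves of (C1), and
$$F\wedge[t]_{\mathsf C}(F\to[s]_{\mathsf E}F)\to[\mathsf{ind}(t,s)]_{\mathsf C}F.$$
The only group is the set of all agents. Since $[s]_{\mathsf E}F\to F$ is derivable, so is (C2).

The section "Basic Properties" of [6] proves three further facts. Application and sum are definable for $\mathsf E$. Derivations are preserved by substitution, with the constant specification substituted accordingly. Every theorem is internalized by a ground term of each sort. So the system is a justification logic in our sense.

Finally, $\mathsf{S4}^{\mathsf C}_h$ is sound for standard models with $\Lambda_a=\{\mathsf t,\mathsf 4\}$. Apply Theorem 5. ∎

**Remark (injective proofs).** A proof is *injective* if no constant is specified to justify two different formulas. In $\mathsf J[\Sigma]$, in $\mathsf{LP}^{\mathsf C}_h$, and in the system $\mathsf J^+$ of [16], our realizations can be given injective proofs.

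To see this, put only the axioms of $J$, without the constant specification, into $\Delta_0$ along with (1). The model constructions use nothing else from $J$. Lemma 1 then derives the realization from axioms by modus ponens, substitution and internalization. Substitution preserves injectivity of a finite specification. So does internalization, if it uses new constants as in [16, Lemmas 2–3]. Thus the theorem of [16] is the case of one agent with $\Lambda_1=\varnothing$, where $\mathsf E$ is identified with that agent.

## 5. Dynamic logic

Programs are given by
$$\alpha::=a\mid a^-\mid\alpha;\alpha\mid\alpha\cup\alpha\mid\alpha^*\mid D?$$
and have their usual relational semantics. As usual, converse is pushed down to atomic programs. We use one sort of terms. Let $\Sigma_{\mathsf{PDL}}$ consist of the following schemes, where the $f_k$ are new function symbols:

$$\begin{array}{ll}
[t]_{\alpha;\beta}F\to[f_1t]_\alpha[f_2t]_\beta F, & [s]_\alpha[t]_\beta F\to[f_3(s,t)]_{\alpha;\beta}F,\\[2pt]
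[t]_{\alpha\cup\beta}F\to[f_4t]_\alpha F\wedge[f_5t]_\beta F, & [s]_\alpha F\wedge[t]_\beta F\to[f_6(s,t)]_{\alpha\cup\beta}F,\\[2pt]
[t]_{D?}F\to(D\to F), & (D\to F)\to[f_7]_{D?}F,\\[2pt]
[t]_{\alpha^*}F\to F\wedge[f_8t]_\alpha[t]_{\alpha^*}F,\quad & F\wedge[t]_{\alpha^*}(F\to[s]_\alpha F)\to[f_9(t,s)]_{\alpha^*}F,\\[2pt]
\neg F\to[f_{10}t]_a\neg[t]_{a^-}F, & \neg F\to[f_{11}t]_{a^-}\neg[t]_aF.
\end{array}$$

**Theorem 7.** Every justification logic containing $\Sigma_{\mathsf{PDL}}$ realizes $\mathsf{PDL}$ with tests and converse, and $\mathsf J[\Sigma_{\mathsf{PDL}}]$ is a counterpart of it. This remains true if each atomic program $a$ is given schemes and frame conditions $\Lambda_a$ as in Section 4.

*Proof.* The projections of the schemes are valid. Suppose $A$ has no normal realization in the given logic, and take $T$ from Lemma 1. The last row gives $R_{a^-}=R_a^{-1}$, by the argument used for $\mathsf b$ in Lemma 4.

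Any relations $S_a$ on $X$ determine a relation $S_\alpha$ for each program of the justification language, with $D?$ read as the identity on $|D|$.

*Claim 1. If $U,V$ are clopen and $R_\gamma[U]\subseteq V$, there are finitely many constraints for atomic programs such that $S_\gamma[U]\subseteq V$ whenever the $S_a$ respect them.*

We use induction on $\gamma$. For $a$, take the constraint $(U,V)$. For $a^-$, take $(X\setminus V,X\setminus U)$. In the other cases write $V=|F|$, use Lemma 2 to get $U\subseteq|[t]_\gamma F|$, and apply the left column of schemes.

- For $D?$, we obtain $U\cap|D|\subseteq V$, and no constraint is needed.
- For $\alpha\cup\beta$, we obtain $R_\alpha[U]\subseteq V$ and $R_\beta[U]\subseteq V$.
- For $\alpha;\beta$, the set $W=|[f_2t]_\beta F|$ satisfies $R_\alpha[U]\subseteq W$ and $R_\beta[W]\subseteq V$.
- For $\alpha^*$, the set $W=|[t]_{\alpha^*}F|$ satisfies $U\subseteq W\subseteq V$ and $R_\alpha[W]\subseteq W$.

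In the last three cases, the induction hypothesis for these inclusions proves the claim.

*Claim 2. Suppose each $S_a\supseteq R_a$ is clopen. For every clopen $V$, the set $N_\gamma V=\{u:S_\gamma(u)\subseteq V\}$ is clopen, and $R_\gamma[N_\gamma V]\subseteq V$.*

Choose a finite clopen partition such that $V$ and the tests of $\gamma$ are unions of cells, and the atomic relations used in $\gamma$ are unions of products of cells. By induction on subprograms $\alpha$ of $\gamma$, the operator $N_\alpha$ maps unions of cells to unions of cells. For iteration, use $N_{\alpha^*}W=\bigcap_{n\ge0}N_\alpha^nW$. Thus $N_\gamma V$ is clopen.

We prove the inclusion by induction on $\gamma$, for all $V=|F|$ at once. It is immediate for $a$ and $a^-$. The other cases use Lemma 2 and the right column of schemes. For suitable terms $s,t$ in each case, we have
$$N_{D?}V=|D\to F|,\qquad N_{\alpha\cup\beta}V\subseteq|[s]_\alpha F\wedge[t]_\beta F|,$$
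$$N_{\alpha;\beta}V\subseteq N_\alpha|[t]_\beta F|\subseteq|[s]_\alpha[t]_\beta F|.$$
The corresponding schemes settle these three cases.

For iteration, write $N_{\alpha^*}V=|H|$. Then $|H|\subseteq V\cap N_\alpha|H|$. The induction hypothesis gives $(H\to[s]_\alpha H)\in T$ for some $s$. Internalization and the induction scheme give $(H\to[f_9(t,s)]_{\alpha^*}H)\in T$ for some $t$. Hence $R_{\alpha^*}[\,|H|\,]\subseteq|H|\subseteq V$, proving Claim 2.

For each negative box of $A$, apply Claim 1 to $R_{\hat\imath}[\,|\widehat{\Box_iB}|\,]\subseteq|\widehat B|$. Choose the $S_a$ by Lemma 4 so that they respect all the resulting constraints. Then (N) holds, and Claim 2 gives (P). By Lemma 3, $A$ is not valid. ∎

## 6. Sahlqvist logics

With no restriction on axioms, asking for a counterpart is vacuous: the scheme $[x]p\to[y]p$ makes all terms interchangeable and reduces justification logic to modal logic. The substantive question is whether a counterpart can be read off from the modal axioms without such a collapse.

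The simplest construction is *Skolemization*. To form $\varphi^{\rm sk}$, give each negative box of $\varphi$ its own variable, and give each positive box a new function symbol applied to all these variables. This is essentially Fitting's construction for Geach axioms [10]. We now refine it so that it works for all Sahlqvist axioms. We use one sort of terms.

After pushing negations inward, every Sahlqvist formula is $\mathsf K$-equivalent to a formula $\varphi$ of the following grammar:

$$\begin{aligned}
P&::=p\mid\top\mid\bot\mid P\wedge P\mid P\vee P\mid\Box_iP\mid\Diamond_iP,\\
\beta&::=p\mid\Box_i\beta,\\
\varphi&::=\neg\beta\mid p\mid\top\mid\bot\mid\Diamond_iP\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\Box_i\varphi.
\end{aligned}$$

We take Sahlqvist formulas in this form. The formulas $\beta$ are *boxed atoms*. The first five alternatives for $\varphi$ are its *leaves*, and leaves other than $\neg\beta$ are *positive*. Boxes introduced by the last alternative are *outer*. Boxes $\Box_iQ$ inside a leaf $\Diamond_iP$, other than those belonging to diamonds, are *deep*.

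Define a normal realization $\varphi^*$ as follows.

- Each box in a boxed atom receives its own variable. Call these variables $\bar x$.
- Each diamond becomes $\neg[y]_i\neg$, with its own variable. Call these variables $\bar y$.
- Each outer box receives $f(\bar x,\bar y)$, with its own new symbol $f$.
- Each deep box $\Box_iQ$ receives $g(\bar x,\bar y_Q)$, with its own new symbol $g$. Here $\bar y_Q$ lists the variables of the diamonds in $Q$.

Write $\psi^*$ for the part of $\varphi^*$ corresponding to an occurrence $\psi$.

If there are no deep boxes, put $\mathrm{Ax}(\varphi)=\{\varphi^*\}$. In that case $\varphi^*=\varphi^{\rm sk}$. This covers all Geach formulas $\Box^k\neg\Box^lp\vee\Box^m\Diamond^np$.

Otherwise, add a binary symbol $\otimes$ for pairing evidence. Take primed copies of all letters and variables, and let $\delta$ be the substitution
$$p\mapsto p\wedge p',\qquad x\mapsto x\otimes x',\qquad y\mapsto y+y'.$$
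Let $\mathrm{Ax}(\varphi)$ consist of $\varphi^*$ and these schemes:

- **(pair)** $\beta^*\wedge(\beta^*)'\to\delta(\beta^*)$, for each leaf $\neg\beta$;
- **(proj)** $\delta((\Box_iQ)^*)\to(\Box_iQ)^*$, for each deep box.

The projections of (pair) and (proj) are theorems of $\mathsf K$. For example, $\Box p\to\Diamond\Box p$ gives
$$[x]p\to\neg[y]\neg[g(x)]p,$$
$$[x]p\wedge[x']p'\to[x\otimes x'](p\wedge p'),\qquad[g(x\otimes x')](p\wedge p')\to[g(x)]p.$$

**Theorem 8.** Let $\Sigma$ be a set of Sahlqvist formulas, and put $\mathrm{Ax}(\Sigma)=\bigcup_{\varphi\in\Sigma}\mathrm{Ax}(\varphi)$.

1. The canonical frame of every theory containing $\mathrm{Ax}(\Sigma)$ validates $\Sigma$.
2. Every justification logic containing $\mathrm{Ax}(\Sigma)$ realizes $\mathsf K\oplus\Sigma$. In particular, $\mathsf J[\mathrm{Ax}(\Sigma)]$ is a counterpart of $\mathsf K\oplus\Sigma$.

We use closed minimal valuations, following Sambin and Vaccaro [14]. Without deep boxes, part 1 parallels known canonicity theorems for subordination algebras [7, 8]. Deep boxes need extra work, because $\{u:R_i(u)\subseteq V\}$ need not be closed when $V$ is clopen.

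*Proof.* Part 2 follows from part 1 and Lemmas 1 and 3, with $S_i=R_i$. For part 1, suppose that $\varphi\in\Sigma$ is false at a point $u$ of the canonical frame under some valuation $V$. We find an instance of $\varphi^*$ that does not belong to $u$.

*Step 1: the minimal valuation.* Descend from $\varphi$ to its leaves, starting at $u$. At a disjunction, keep both disjuncts. At a conjunction, choose a false conjunct. At an outer box, move to a successor where its argument is false. This selects finitely many leaf occurrences $\lambda$, each false at a point $u_\lambda$.

Let $V_0(p)$ be the union of the sets $R_{i_k}[\cdots R_{i_1}[\{u_\lambda\}]\cdots]$ over the selected leaves $\lambda=\neg\Box_{i_1}\cdots\Box_{i_k}p$, where $k\ge0$. Then $V_0(p)$ is closed and contained in $V(p)$. By monotonicity, each selected positive leaf $\lambda$ remains false at $u_\lambda$ under $V_0$.

*Step 2: substitutions $\theta_0,\theta_1,\dots$.* Since the language is countable, there are formulas $H_{p,n}$ with $V_0(p)=\bigcap_n|H_{p,n}|$. Put
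$$\theta_0p=H_{p,0},\qquad\theta_{n+1}p=\theta_np\wedge H_{p,n+1}.$$

Consider a selected leaf $\lambda=\neg\beta$, with $\beta^*=[x_1]_{i_1}\cdots[x_k]_{i_k}p$. For each $n$, applying Lemma 2 $k$ times gives terms such that
$$[t_{1,n}]_{i_1}\cdots[t_{k,n}]_{i_k}H_{p,n}\in u_\lambda.$$
Put $\theta_0x_j=t_{j,0}$ and $\theta_{n+1}x_j=\theta_nx_j\otimes t_{j,n+1}$. By (pair),
$$\theta_n\beta^*\in u_\lambda\quad\text{for all }n.\tag{3}$$
For unselected leaves, use the same recursion with arbitrary terms. If $\varphi$ has no deep boxes, omit this recursion and choose the $\theta_nx_j$ satisfying (3) directly by Lemma 2.

Next treat the diamonds, from the inside out. Let $y$ be the variable of an occurrence $\Diamond_iQ$. All the formulas $\theta_nQ^*$ are already defined. Enumerate all formulas of the form $[s]_iF$ as $[s_m]_iF_m$, $m\in\mathbb N$. By Lemma 2, there is a term $w_n$ such that
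$$|[s_m]_iF_m|\subseteq|[w_n]_i\neg\theta_nQ^*|\quad\text{whenever }m\le n\text{ and }|F_m|\cap|\theta_nQ^*|=\varnothing.\tag{4}$$
Put $\theta_0y=w_0$ and $\theta_{n+1}y=\theta_ny+w_{n+1}$. By the sum scheme, (4) also holds with $\theta_ny$ in place of $w_n$.

*Step 3: passing to the limit.* For a subformula occurrence $Q$ of a positive leaf, in the sense of the grammar for $P$, put
$$Q_n=|\theta_nQ^*|,\qquad Q_\infty=\bigcap_k\overline{\bigcup_{n\ge k}Q_n}.$$
We show by induction that $Q$ is true under $V_0$ at every point of $Q_\infty$.

For letters, $p_\infty=V_0(p)$. The cases $\top$ and $\bot$ are immediate. The binary connectives follow from
$$(Q\wedge Q')_\infty\subseteq Q_\infty\cap Q'_\infty,\qquad(Q\vee Q')_\infty=Q_\infty\cup Q'_\infty.$$

For a deep box, (proj) shows that the clopen sets $(\Box_iQ)_n$ decrease with $n$. So a point $v\in(\Box_iQ)_\infty$ belongs to all of them. Hence $R_i(v)\subseteq\bigcap_nQ_n\subseteq Q_\infty$, and the induction hypothesis applies.

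For a diamond, suppose $\Diamond_iQ$ is false at $v$ under $V_0$. By the induction hypothesis, $R_i(v)\cap Q_\infty=\varnothing$. By compactness, there are $k$ and a clopen set $|F|\supseteq R_i(v)$ that is disjoint from every $Q_n$ with $n\ge k$. By Lemma 2, $v$ contains some formula $[s]_iF$, say the $m$-th in our enumeration. By (4), the neighbourhood $|[s]_iF|$ of $v$ is disjoint from $(\Diamond_iQ)_n$ for all $n\ge\max(k,m)$. So $v\notin(\Diamond_iQ)_\infty$. This completes the induction.

*Step 4: the contradiction.* Each selected positive leaf satisfies $u_\lambda\notin\lambda_\infty$. Together with (3), this gives a single $n$ such that $\theta_n\lambda^*\notin u_\lambda$ for every selected leaf.

Now reverse the descent of Step 1. At an outer box, use the fact that $vR_iw$ and $F\notin w$ imply $[t]_iF\notin v$ for every $t$. We obtain $\theta_n\varphi^*\notin u$, although $\theta_n\varphi^*$ belongs to the theory. ∎

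The auxiliary schemes do not by themselves force a collapse. The next proposition applies, for example, to every Sahlqvist theorem of $\mathsf{K45}$ or $\mathsf{KD4}$.

**Proposition 9.** Let a Sahlqvist formula $\varphi$ be valid in two frames $(W,R_0)$ and $(W,R_1)$. Suppose they differ only in the successors of a point $r$ that has no predecessors, and that $R_1(r)\subsetneq R_0(r)$. Then $\mathsf J[\mathrm{Ax}(\varphi)]$ does not prove $[x]p\to[e]p$ for any term $e$ not containing $x$.

*Proof.* Give a term level $1$ if it contains $x$, and level $0$ otherwise. Interpret $[t]$ as the box of $R_\ell$, where $\ell$ is the level of $t$. Make one exception: $[t]F$ is false at $r$ when $t$ begins with the symbol of a deep box.

Away from $r$, every axiom behaves as its projection and so is true. At $r$, application, sum and (pair) hold because $R_1\subseteq R_0$, and (proj) holds vacuously.

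Consider an instance of $\varphi^*$ at $r$. Let $\ell$ be the largest level of the terms substituted for $\bar x,\bar y$, or $0$ if there are none. Outer boxes have level $\ell$, negative boxes imply the box of $R_\ell$, and deep boxes are evaluated only away from $r$. So the instance follows from the validity of $\varphi$ in $(W,R_\ell)$.

Thus all theorems are true everywhere. If $p$ is true exactly on $R_1(r)$, then $[x]p\to[e]p$ is false at $r$. ∎

## 7. Skolemization alone is not enough

Let $L_0=\mathsf K\oplus(\Box\Diamond\top\to\Box\Box\Diamond\top)$. Its axiom is equivalent to the Sahlqvist formula $\Diamond\Box\bot\vee\Box\Box\Diamond\top$, which has one deep box. Theorem 8 and Proposition 9 both apply to it.

**Theorem 10.** For every finite $\Sigma\subseteq L_0$, some theorem of $L_0$ has no realization in $\mathsf J[\Sigma^{\rm sk}]$, normal or otherwise.

*Proof.* Choose $k\ge2$ at least as large as the modal depth of every member of $\Sigma$. By normality, $L_0$ proves $\Box^j\Diamond\top\to\Box^{j+1}\Diamond\top$ for all $j\ge1$. Hence it proves
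$$A_k=\Box\Diamond\top\to\Box^k\Diamond\top.$$

Let $W=\{r,w\}\cup(\{2,\dots,k\}\times\mathbb N)$. For $n\in\mathbb N$, let $R_n$ consist of the edges
$$r\to w,\qquad w\to(2,j),\qquad(i,j)\to(i+1,j')\qquad(j,j'\ge n,\ 2\le i<k).$$
Thus $R_0\supseteq R_1\supseteq\cdots$.

Evaluate terms in $\mathbb N$. Variables and constants have value $0$. The operations $\cdot$ and $+$ take the maximum. Each Skolem symbol takes one plus the maximum of its arguments, with $\max\varnothing=0$. Interpret $[t]$ as the box of $R_n$, where $n$ is the value of $t$, and fix any valuation. Application and sum are true everywhere.

We check that every instance of $\psi^{\rm sk}$, for $\psi\in\Sigma$, is true at every point $v$. Let $n$ be the largest value of the terms substituted for its variables. Its negative boxes then have values at most $n$, and its positive boxes have value $n+1$. By monotonicity, it suffices to find a relation $S$ with $R_{n+1}\subseteq S\subseteq R_n$ such that $\psi$ is valid at $v$ in $(W,S)$.

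*Suppose $v\ne r$.* Obtain $S$ from $R_n$ by deleting all edges leaving the points $(i,n)$. In the generated subframe $W\setminus\{r\}$, every point is a dead end or sees a dead end. In the first case $\Box\Box\Diamond\top$ is true, and in the second $\Box\Diamond\top$ is false. So this subframe validates $L_0$, and hence $\psi$.

*Suppose $v=r$.* Take $S=R_n$. In the subframe generated by $r$, the only dead ends are the points $(k,j)$, at distance $k$ from $r$. Adding loops at them gives a serial frame, which validates $L_0$. The loops do not affect formulas of depth at most $k$ at $r$. So $\psi$ is valid at $r$.

Truth at all points is preserved by modus ponens and by prefixing $[c]$. Therefore every theorem of $\mathsf J[\Sigma^{\rm sk}]$ is true everywhere.

However, every realization of $A_k$ is false at $r$. Its antecedent is true, since the only successor of $r$ is $w$, and $w$ has an $R_n$-successor for every $n$. For its consequent, let $m$ bound the values of all its terms. The path
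$$r,\ w,\ (2,m),\ \dots,\ (k,m)$$
has length $k$, lies in every $R_n$ with $n\le m$, and ends in a dead end. So the consequent is false. ∎
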